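\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,slashed,booktabs,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\epsilon}

\title{A supersymmetric $\epsilon$-expansion for 3d $\mathcal N=1$ SQED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Breitstein and Sharon recently tried to reach $3d$ $\cN=1$ SQED from $d=4-2\eps$ by continuing the number of fermions. Their fixed points are complex for $N_f<6$ and become supersymmetric only as $N_f\to\infty$. We remove both obstructions by adding $3-d$ neutral scalars whose Yukawa matrices obey a Clifford algebra. A two-loop calculation gives a real fixed point for every $N_f$, at which the couplings obey the supersymmetric relations and the gaugino has dimension $\frac32+O(\eps^3)$. We show that the mesons form supermultiplets at one loop, and compute the scalar meson dimensions at two loops. In a separate superspace calculation we find the adjoint meson dimension to order $1/N_f^2$ for all $2<d<4$. This formula reproduces both our two-loop result and the known result in $d=3$.
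\end{abstract}

\section{Introduction}

Three-dimensional gauge theories with $\cN=1$ supersymmetry (SUSY) appear in many conjectured IR dualities \cite{GKW,BB}, but it is hard to compute in them. Two supercharges give neither holomorphy nor localization, so one has to look for a small parameter. The $\eps$-expansion is a natural candidate, except that no $4d$ theory has so little SUSY.

For Wess-Zumino (WZ) models this difficulty can be avoided by continuing the number of fermions \cite{FGKT}. Breitstein and Sharon \cite{BS} applied the same idea to SQED with $N_f$ flavors. They took $N_g$ copies of each fermion in $d=4-2\eps$ and set $N_g=\frac12$ at the end. Their fixed points are real only for $N_f\geq6$. They also found the one-loop gaugino anomalous dimension $\gamma_\chi=\frac{2N_f+6}{2N_f+7}\eps$, whereas SUSY requires $\gamma_\chi=\eps$. They suggested cancelling the surplus components of the photon against $2\eps-1$ neutral scalars, noted that these scalars would need Yukawa couplings, and left the construction open.

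In this paper we give that construction. The Yukawa matrices of the new scalars are Clifford generators acting on the $N_g$ copies. The theory has six couplings, and we show that through two loops it has a real fixed point for every $N_f$ at which the bare couplings obey the SUSY relations. At this fixed point
\begin{equation}
\gamma_\chi=\eps+O(\eps^3)\;,
\end{equation}
and the fermionic mesons have the one-loop dimensions required by SUSY. The scalar mesons in the adjoint and singlet of $SU(N_f)$ have dimensions
\begin{align}
\Delta_{\rm adj}&=2-2\eps-\frac{4\eps}{N_f}+\frac{4(N_f+7)}{N_f^2}\eps^2+O(\eps^3)\;,\label{adj}\\
\Delta_{\rm sing}&=2-2\eps-\frac{36\,\eps^2}{N_f(N_f-2)}+O(\eps^3)\qquad(N_f\neq2)\;.\label{sing}
\end{align}
At $N_f=2$ the singlet anomalous dimension starts at order $\eps^{3/2}$.

We also connect this expansion to three dimensions. For all $2<d<4$ we derive
\begin{equation}\label{alld}
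\Delta_{\rm adj}=d-2-4\eta+\Big(\frac{28}{\nu}-24\,\nu g\Big)\eta^2+O(1/N_f^3)\;,
\end{equation}
where, with $\psi_1$ the trigamma function,
\begin{equation}\label{defs}
\nu=\frac d2-1\;,\qquad
\eta=\frac{\sin(\pi\nu)\,\Gamma(2\nu)}{\pi N_f\,\Gamma(\nu)\Gamma(\nu+1)}\;,\qquad
g=\psi_1(\nu)-\frac{\pi^2}{6}\;.
\end{equation}
In $d=3$ the $1/N_f$ term was found in \cite{BK,JMT}, and the $1/N_f^2$ term by Metayer and Teber \cite{MT}. To our knowledge the latter was not known in any other dimension. Equation \eqref{alld} agrees with both \cite{MT} and \eqref{adj}, and its derivation uses neither.

Several ingredients come from earlier work. The new scalars are the $\eps$-scalars of dimensional reduction \cite{Siegel}, applied to a three-dimensional theory and then continued upward in $d$. They were used as a regulator for $\cN=1$ SQED near $d=3$ in \cite{JMT,MT}. Near $d=4$ their number is close to $-1$, so they change the one-loop beta functions. Theories with four supercharges were continued in $d$ in \cite{GK}, and supersymmetric sigma models were studied at large $N$ in general $d$ in \cite{CG}. Lagrangians with Clifford-valued Yukawa couplings and variable numbers of fields were recently used for WZ models and $4d$ super Yang-Mills theory in \cite{CM}.

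Our results are limited to the orders stated. We do not prove SUSY to all orders, and the known ambiguities of dimensional reduction \cite{Siegel} may matter at higher loops. For $N_f=2$ the series \eqref{adj} is also too short to extrapolate reliably to $\eps=\frac12$, so a sharp test of duality needs more terms. It would be interesting to compute them, and to apply the same construction to SQCD.

\section{Setup}

In this section we list the consequences of SUSY that we will test and write down the $4d$ Lagrangian. From now on $N\equiv N_f$.

\subsection{$3d$ $\cN=1$ SQED}\label{sec:sqed}

The fields are a photon $A_M$, a Majorana gaugino $\chi$, and $N$ complex scalars $\phi_i$ and Dirac fermions $\psi_i$ of charge one. With a suitable phase for $\psi_i$, the Lagrangian is
\begin{equation}\label{L3}
\mathcal L=-\frac14F_{MN}F^{MN}+|D_M\phi_i|^2+i\bar\psi_i\slashed D\psi_i+\frac i2\bar\chi\slashed\partial\chi-e\big(\phi_i\bar\psi_i\chi+h.c.\big)\;.
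\end{equation}
The $3d$ theory requires even $N$, but this plays no role in perturbation theory.

A supersymmetric fixed point in $d$ dimensions must pass three tests.
\begin{enumerate}
\item The field strength has dimension $2$ whenever $e\neq0$. Its partner $\chi$ must then have dimension $\frac32$, so that $\gamma_\chi=\eps$.
\item A scalar meson of dimension $\Delta$ must have a fermionic partner of dimension $\Delta+\frac12$.
\item The $SU(N)$ current has dimension $d-1$, and must have a fermionic partner of dimension $d-\frac32$.
\end{enumerate}

\subsection{The $4d$ Lagrangian}

As in \cite{BS}, we take $N_g$ copies of the four-component fermions $\psi_i$ and $\chi$, and we suppress the copy index. We add $n$ real neutral scalars $\sigma_I$:
\begin{equation}\label{L4}
\begin{split}
\mathcal L={}&-\frac14F_{\mu\nu}F^{\mu\nu}+\frac12(\partial_\mu\sigma_I)^2+|D_\mu\phi_i|^2+i\bar\psi_i\slashed D\psi_i+\frac i2\bar\chi\slashed\partial\chi\\
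&-y\big(\phi_i\bar\psi_i\chi+h.c.\big)-h\,\sigma_I\bar\psi_i\Gamma^I\psi_i-V\;,\\
V={}&\lambda\,(|\phi|^2)^2+\kappa\,\sigma^2|\phi|^2+u\,(\sigma^2)^2\;.
\end{split}
\end{equation}
The $\Gamma^I$ are Hermitian antisymmetric $N_g\times N_g$ matrices with $\{\Gamma^I,\Gamma^J\}=2\delta^{IJ}$. The fermions are thus spinors of $Spin(n)$, which is why the symmetry allows a Yukawa coupling. The similar coupling $\sigma_I\bar\chi\Gamma^I\chi$ vanishes by antisymmetry.

Such matrices exist for every integer $n\geq0$ and suitable $N_g$. In that case \eqref{L4} is an ordinary $4d$ theory, and the general two-loop formulas of \cite{MV,LWX} apply. At each loop order and for large enough $n$, the Clifford relation alone reduces the $\overline{\rm MS}$ renormalization group functions to polynomials in $n$ and $N_g$. We define the continued theory by evaluating these polynomials at
\begin{equation}\label{cont}
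N_g=\frac12\;,\qquad n=3-d=-1+2\eps\;.
\end{equation}
The continuation is not unitary for $d>3$, where $n<0$. At $d=3$ we have $n=0$, and the new scalars drop out of all correlators of the other fields.

To see where SUSY should appear, perform opposite chiral rotations of $\psi$ and $\chi$. This leaves $y$ unchanged and turns $\Gamma^I$ into $i\gamma_5\Gamma^I$. Together with the $\gamma^\mu$, these matrices form a Clifford algebra with $d+n=3$ generators and $\tr 1=4N_g=2$. Therefore \eqref{L4} is the formal reduction of \eqref{L3}, with $A_M=(A_\mu,\sigma_I)$, when the bare couplings satisfy
\begin{equation}\label{bare}
y_0^2=h_0^2=\kappa_0=e_0^2\;,\qquad\lambda_0=u_0=0\;.
\end{equation}
We will check by direct calculation that renormalization respects these relations.

\section{Results}

We absorb a factor of $1/(4\pi)^2$ into each of $e^2,y^2,h^2,\lambda,\kappa,u$, and write $a\equiv e^2$. The loop calculations are in appendix \ref{appA}, and the large-$N$ calculation is in appendix \ref{appB}.

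\subsection{Beta functions and fixed points}

At one loop, for general $n$ and $N_g$,
\begin{equation}\label{oneloop}
\begin{split}
\beta_e/e&=-\eps+\tfrac13(4N_g+1)Ne^2\;,\\
\beta_y/y&=-\eps+\big(N+2N_g+\tfrac52\big)y^2+\tfrac n2h^2-3e^2\;,\\
\beta_h/h&=-\eps+(2N_gN+4-n)h^2+y^2-6e^2\;,\\
\beta_\lambda&=\lambda\big[-2\eps+4(N+4)\lambda+8N_gy^2-12e^2\big]+2n\kappa^2+6e^4-8N_gy^4\;,\\
\beta_\kappa&=\kappa\big[-2\eps+4(N+1)\lambda+8(n+2)u+8\kappa+4N_g(y^2+Nh^2)-6e^2\big]-8N_gy^2h^2\;,\\
\beta_u&=u\big[-2\eps+8(n+8)u+8N_gNh^2\big]+N\kappa^2-2N_gNh^4\;.
\end{split}
\end{equation}
At $n=0$ the equations for $e,y,\lambda$ are those of \cite{BS}, whose quartic coupling is $6\lambda$.

Consider the line $y^2=h^2=\kappa=a$, $\lambda=u=0$. On it,
\begin{equation}
\beta_u=N(1-2N_g)a^2\;,\qquad \beta_\lambda=(2n+6-8N_g)a^2\;.
\end{equation}
The flow can therefore preserve the line only if $N_g=\frac12$ and $n=-1$. For these values the three remaining conditions hold as well, since $\beta_e/e$, $\beta_y/y$, $\beta_h/h$ and $\beta_\kappa/2\kappa$ all equal $-\eps+Na$. We obtain a fixed point at $a=\eps/N$ for every $N$.

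At the next order, \eqref{bare} shifts the renormalized couplings, as in the usual conversion between $\overline{\rm DR}$ and $\overline{\rm MS}$ \cite{MaV}. A coupling $c$ with one-loop beta function $-2\eps c+b_c$ has bare value $\mu^{2\eps}(c+b_c/2\eps+\dots)$. Setting $n=-1+2\eps$ in this expression produces the finite term $\partial_nb_c$. Hence \eqref{bare} becomes
\begin{equation}\label{curve}
y^2=a-a^2\;,\quad h^2=a+2a^2\;,\quad\kappa=a\;,\quad\lambda=-2a^2\;,\quad u=0\;,
\end{equation}
up to $O(a^3)$. No free parameter is left, so the two-loop beta functions provide five tests. Counting $\eps$ and $a$ as the same order, we find on the curve \eqref{curve}:
\begin{equation}\label{table}
\begin{array}{c|c|c}
 &\text{from \eqref{oneloop}}&\text{two loops}\\ \hline
\beta_e/e&-\eps+Na&6Na^2\\
\beta_y/y&-\eps+Na+\eps a-(N+\frac92)a^2&(6N+\frac92)a^2\\
\beta_h/h&-\eps+Na-2\eps a+(2N+9)a^2&(6N-9)a^2\\
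\beta_\lambda&8\eps a^2+24a^3&-(8N+24)a^3\\
\beta_\kappa&2a(-\eps+Na)-(4N+14)a^3&(16N+14)a^3\\
\beta_u&-4Na^3&4Na^3
\end{array}
\end{equation}
Let $f=-\eps+Na+6Na^2$. To this order the two columns add up to
\begin{equation}
\beta_a=\beta_\kappa=2af\;,\quad\frac{\beta_y}y=(1-a)f\;,\quad\frac{\beta_h}h=(1+2a)f\;,\quad\beta_\lambda=-8a^2f\;,\quad\beta_u=0\;.
\end{equation}
This flow is tangent to \eqref{curve}, and all six beta functions vanish when $f=0$. The fixed point, and the exponent $\omega=\partial_a\beta_a$ along the curve, are
\begin{equation}\label{fp}
a_*=\frac\eps N-\frac{6\eps^2}{N^2}+O(\eps^3)\;,\qquad\omega=2\eps+\frac{12\eps^2}N+O(\eps^3)\;.
\end{equation}
In particular, the couplings are real for every $N$.

The one-loop stability matrix is block triangular. The gauge block is $2Na_*$, and the Yukawa block has eigenvalues $(2N+8)a_*$ and $(2N+9)a_*$. The block for $(\lambda,\kappa,u)$ is
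\begin{equation}
a_*\begin{pmatrix}-2N-8&-4&0\\4N+4&12&8\\0&2N&2N\end{pmatrix}\;,
\end{equation}
with determinant $16N(N-2)a_*^3$. For $N\neq2$, the one-loop fixed point therefore has a unique extension as a power series in $\eps$, which must be the one we found. For $N=2$ the two-loop equations leave one $O(\eps^2)$ parameter free. We fix it by \eqref{bare}, or equivalently by continuity in $N$.

\subsection{Gaugino anomalous dimension}

The fields $\chi$ and $\sigma_I$ are gauge invariant. Their anomalous dimensions through two loops are
\begin{equation}\label{gchi}
\gamma_\chi=Ny^2+7Na^2\;,\qquad\gamma_\sigma=Nh^2+4Na^2\;.
\end{equation}
By \eqref{curve}, both equal $Na+6Na^2=\eps+f$. At the fixed point we thus have
\begin{equation}
\Delta_\chi=\frac32+O(\eps^3)\;,\qquad\Delta_\sigma=1+O(\eps^3)
\end{equation}
for every $N$. This is the first test of section \ref{sec:sqed}. It also shows that $\partial_\mu\sigma_I$ has the same dimension as $F_{\mu\nu}$, as a component of $F_{MN}$ should.

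\subsection{Mesons}

To study the scalar mesons we add $\sum_im_i^2|\phi_i|^2+\frac12m_\sigma^2\sigma^2$ to $V$. Each eigenvalue $\gamma$ of the flow of these masses gives an operator of dimension $d-2+\gamma$. With $\bar m^2=\frac1N\sum_im_i^2$, the flow through two loops is
\begin{equation}\label{masses}
\begin{split}
\beta_{m_i^2}={}&(2y^2-6e^2+4\lambda)m_i^2+4N\lambda\bar m^2+2n\kappa m_\sigma^2\\
&+a^2\big[(4N+14)m_i^2+20N\bar m^2+(4N+8)m_\sigma^2\big]\;,\\
\beta_{m_\sigma^2}={}&4N\kappa\bar m^2+\big(2Nh^2+8(n+2)u\big)m_\sigma^2+a^2\big[8N\bar m^2+12Nm_\sigma^2\big]\;.
\end{split}
\end{equation}
For the adjoint we set $\bar m^2=m_\sigma^2=0$. Using \eqref{curve},
\begin{equation}
\gamma_{\rm adj}=-4a+4(N+1)a^2\;,
\end{equation}
and substituting \eqref{fp} gives \eqref{adj}.

The singlet $|\phi|^2$ mixes with $\sigma^2$. At the fixed point $n=-1+2Na+O(a^2)$, and the matrix acting on $(\bar m^2,m_\sigma^2)$ is
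\begin{equation}\label{mix}
a\begin{pmatrix}-4&-2\\4N&2N\end{pmatrix}+a^2\begin{pmatrix}16N+4&8N+8\\8N&16N\end{pmatrix}\;.
\end{equation}
Its trace is $(2N-4)a+O(a^2)$ and its determinant is $-72Na^3+O(a^4)$. For $N\neq2$ one eigenvalue is $-36Na^2/(N-2)$, which gives \eqref{sing}. The other gives an operator of dimension $2-4\eps/N+O(\eps^2)$, which at large $N$ is $\sigma^2$. For $N=2$ the one-loop matrix is nilpotent, and the eigenvalues are
\begin{equation}
\gamma_\pm=\pm12\,a_*^{3/2}+O(a_*^2)=\pm3\sqrt2\,\eps^{3/2}+O(\eps^2)\;.
\end{equation}

We next consider the fermionic mesons at one loop. In terms of real components $\phi_p,\psi_p$, with $p=1,\dots,2N$, they are $c_{pp'}\phi_p\psi_{p'}$, where $c$ commutes with the charge matrix $q$. Their dimensions are $d-\frac32+\gamma$. Gaugino exchange swaps the two indices, and for the adjoints we find
\begin{equation}\label{fermi}
\beta_c=\Big(\frac32y^2+\frac n2h^2-3e^2\Big)c+2y^2c^T=-2a\,(c-c^T)\;.
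\end{equation}
There are two adjoints. The antisymmetric one has $\gamma=-4a=\gamma_{\rm adj}$, as required for the partner of the scalar meson. The symmetric one has $\gamma=0$, as required for the partner of the $SU(N)$ current.

Among the singlets, $c=1$ is a descendant of $\chi$ by the equation of motion. The singlet $c=q$ mixes with $\sigma_I\Gamma^I\chi$ through the matrix
\begin{equation}\label{fermimix}
\begin{pmatrix}-\frac12y^2+\frac n2h^2-3e^2&2nyh\\4Nyh&N(y^2+h^2)\end{pmatrix}=a\begin{pmatrix}-4&-2\\4N&2N\end{pmatrix}\;.
\end{equation}
This is the one-loop part of \eqref{mix}. The second and third tests of section \ref{sec:sqed} therefore hold at one loop for every $N$.\footnote{Some of our formulas differ from \cite{BS} even at $n=0$. The $e^2$ and $y^2$ terms in the meson anomalous dimensions have the opposite sign there, and the gaugino exchange in \eqref{fermi} is absent. Our two-loop gauge beta function is half of theirs, and reduces to the standard results for spinor and scalar QED.}

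\subsection{Mesons at large $N_f$}

To follow the adjoint meson down to $d=3$, we compare it with the chiral meson $\tilde QQ$ of $\cN=2$ SQED with $N/2$ pairs $Q,\tilde Q$. In appendix \ref{appB} we show that for $2<d<4$
\begin{equation}\label{relation}
\Delta_{\rm adj}=\Delta^{\cN=2}_{\tilde QQ}+\frac{8\eta^2}{d-2}+O(1/N^3)\;,
\end{equation}
and
\begin{equation}\label{Ntwo}
\Delta^{\cN=2}_{\tilde QQ}=d-2-4\eta+24\Big(\frac1\nu-\nu g\Big)\eta^2+O(1/N^3)\;.
\end{equation}
Together they give \eqref{alld}. The $\cN=2$ exponent can also be approached by extremizing the sphere free energy \cite{KPSS,GK}. We derive it from supergraphs, so that no assumption about localization in non-integer dimension is needed.

There are two independent checks. Near $d=4$ we have $\eta=\frac\eps N(1-\eps-\eps^2+\dots)$ and $g=2\zeta(3)\eps+\dots$, so that
\begin{equation}
\Delta_{\rm adj}=2-2\eps-\frac4N\big(\eps-\eps^2-\eps^3+\dots\big)+\frac1{N^2}\Big(28\eps^2-\big(28+48\zeta(3)\big)\eps^3+\dots\Big)+O(1/N^3)\;.
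\end{equation}
This reproduces all of \eqref{adj}, and predicts the $\eps^3$ term apart from its $1/N^3$ coefficient. In $d=3$ we have $\eta=2/(\pi^2N)$ and $g=\pi^2/3$, so that
\begin{equation}
\Delta_{\rm adj}=1-\frac8{\pi^2N}+\frac{16(14-\pi^2)}{\pi^4N^2}+O(1/N^3)\;.
\end{equation}
This equals $1-\gamma_m$, with $\gamma_m$ given by equation (25) of \cite{MT}.

Finally, for $N=2$ SQED is conjectured to be dual to a seven-field WZ model, whose two-loop $\eps$-expansion gives $\Delta_{\rm adj}\approx0.66$ \cite{BB}. Our series is $2-4\eps+9\eps^2$, and its terms do not decrease at $\eps=\frac12$. We can instead insert the exact $3d$ value $\Delta^{\cN=2}_{\tilde QQ}=\frac23$ \cite{AHISS} into \eqref{relation}, which gives $\Delta_{\rm adj}\approx\frac23+\frac8{\pi^4}\approx0.75$. This is in rough agreement with the duality, but it is only an estimate, since the $1/N^3$ correction is unknown.

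\appendix

\section{Beta function calculations}\label{appA}

\subsection{Notation and one loop}

We collect the real scalars into $\phi_A=(\phi_p,\sigma_I)$, and write the Yukawa couplings of the Weyl fermions $\Psi=(\chi,\psi_p)$ as $-\frac12\Psi^TM\Psi+h.c.$, with $M=Y^A\phi_A$. Let $q$ and $t$ be the Hermitian antisymmetric charge matrices of the fermions and the scalars. Their squares project onto the charged fields. The Yukawa matrices are real and symmetric:
\begin{equation}
Y^p=y\big(|p\rangle\langle\chi|+|\chi\rangle\langle p|\big)\;,\qquad Y^I=h\,q\,\Gamma^I\;.
\end{equation}
We write $\tr$ for the trace over scalars, and $\Tr$ for twice the trace over Weyl fermions. Thus $\tr t^2=2N$ and $\Tr q^2=4N_gN$. Subscripts on $V$ denote derivatives, and $V''$ is the matrix $V_{AB}$.

Define $W=Y^BY^B$ and $\gamma^Y_{AB}=\frac12\Tr Y^AY^B$. Using $q|\chi\rangle=0$, $q^T=-q$ and $\Gamma^J\Gamma^I\Gamma^J=(2-n)\Gamma^I$, one finds
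\begin{equation}\label{contr}
\begin{gathered}
W_\chi=2Ny^2\;,\quad W_\psi=y^2+nh^2\;,\quad\gamma^Y_\phi=2N_gy^2\;,\quad\gamma^Y_\sigma=2N_gNh^2\;,\\
Y^BY^pY^B=y^2Y^p\;,\qquad Y^BY^IY^B=(2-n)h^2Y^I\;,\\
Y^CY^BY^pY^CY^B=(y^4-ny^2h^2)Y^p\;,\\
Y^CY^BY^IY^CY^B=\big([2n-(2-n)^2]h^4-y^4\big)Y^I\;.
\end{gathered}
\end{equation}
In the second line only charged $B$ contribute to the first sum, and only neutral $B$ to the second. With $P=|\phi|^2=\frac12\phi_p\phi_p$ and $\Sigma=\sigma^2$, we also have
\begin{equation}
\Tr M^4=2N_g\big(8y^4P^2+8y^2h^2P\Sigma+2Nh^4\Sigma^2\big)\;.
\end{equation}

All general formulas below are those of \cite{MV,LWX}, specialized to gauge group $U(1)$, charges $0,\pm1$ and real Yukawa matrices. We write the scalar beta functions in terms of $V$, which also covers mass terms. At one loop,
\begin{equation}\label{gen1}
\begin{split}
\beta^{(1)}_e&=e^3\big(\tfrac13\Tr q^2+\tfrac16\tr t^2\big)\;,\\
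\beta^{(1)}_{Y^A}&=\tfrac12\{W,Y^A\}+2Y^BY^AY^B+\gamma^Y_{AB}Y^B-3e^2\{q^2,Y^A\}\;,\\
\beta^{(1)}_V&=\tfrac12V_{AB}V_{AB}-\tfrac12\Tr M^4+\tfrac32e^4(\phi t^2\phi)^2+(\gamma^Y-3e^2t^2)_{AB}\phi_AV_B\;.
\end{split}
\end{equation}
These give \eqref{oneloop} and the one-loop terms in \eqref{masses}.

For the fermionic mesons we introduce a neutral source fermion $\zeta$, with infinitesimal couplings $Y^p_{\zeta p'}=c_{pp'}$ and $Y^I_{\zeta\chi}=c'\Gamma^I$. The term $2Y^BY^AY^B$ contributes $2y^2c^T+2nyh\,c'q$ to $\beta_c$, and $2yh\,c_{pp'}q_{p'p}$ to $\beta_{c'}$. The other terms are diagonal. This gives \eqref{fermi} and \eqref{fermimix}.

\subsection{Two loops}

In two-loop terms we may set $N_g=\frac12$, $n=-1$, $y=h=e$ and $V=e^2P\Sigma$. We omit the overall power of $e$, so that $W_\chi=2N$, $W_\psi=0$, $\gamma^Y_\phi=1$ and $\gamma^Y_\sigma=N$.

The gauge beta function is
\begin{equation}
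\beta^{(2)}_e/e=\Tr q^2+2\tr t^2-\tfrac12\Tr q^2W=2N+4N-0=6N\;.
\end{equation}
The anomalous dimension of the neutral fermion is
\begin{equation}
\begin{split}
\gamma^{(2)}_\chi&=\langle\chi|\big(-\tfrac18Y^BWY^B-\tfrac34\gamma^Y_{BC}Y^BY^C+\tfrac92t^2_{BC}Y^BY^C-\tfrac14Y^Bq^2Y^B\big)|\chi\rangle\\
&=0-\tfrac32N+9N-\tfrac12N=7N\;.
\end{split}
\end{equation}
Apart from pure gauge terms, which vanish for $\sigma$, the scalar anomalous dimension is
\begin{equation}
\hat\gamma_{AB}=\tfrac1{12}V_{ACDE}V_{BCDE}-\tfrac34\Tr Y^AY^BW-\tfrac12\Tr Y^AY^CY^BY^C+\tfrac52\Tr q^2Y^AY^B\;.
\end{equation}
Term by term,
\begin{equation}
\hat\gamma_\phi=-1-\tfrac32N-1+\tfrac52=\tfrac12-\tfrac32N\;,\qquad\hat\gamma_\sigma=2N-0-3N+5N=4N\;.
\end{equation}
This establishes \eqref{gchi}.

The Yukawa beta function is the sum of the eight terms in the next table. Here $t_A^2$ is the squared charge of $\phi_A$, and $k_0=\frac56\Tr q^2+\frac{11}{12}\tr t^2=\frac72N$. By \eqref{contr}, each term is a multiple of $Y^A$, and we list the coefficients.
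\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{lcc}
\toprule
term in $\beta^{(2)}_{Y^A}$&$A=p$&$A=I$\\ \midrule
$2Y^CY^BY^A[Y^C,Y^B]$&$2$&$-42$\\
$-\frac18\{Y^BWY^B,Y^A\}-Y^B\{W,Y^A\}Y^B$&$-\frac94N$&$-\frac12N$\\
$-\gamma^Y_{BC}\big(2Y^BY^AY^C+\frac34\{Y^BY^C,Y^A\}\big)$&$-\frac34N-\frac{11}4$&$-\frac92N-\frac32$\\
$\hat\gamma_{AB}Y^B-2V_{ABCD}Y^BY^CY^D$&$-\frac32N+\frac92$&$4N-8$\\
$3\{q^2,Y^BY^AY^B\}+5Y^B\{q^2,Y^A\}Y^B-\frac14\{7q^2W+Y^Bq^2Y^B,Y^A\}$&$-\frac12N+\frac{33}4$&$\frac{97}2$\\
$6\big(qY^AY^BqY^B+Y^BqY^BY^Aq\big)$&$0$&$-12$\\
$t^2_{BC}\big(6Y^BY^AY^C+\frac92\{Y^BY^C,Y^A\}\big)-12t_A^2Y^BY^AY^B$&$9N-\frac32$&$9$\\
$(k_0-\frac32+6t_A^2)\{q^2,Y^A\}-t_A^2\big(\frac{21}2+\frac12\Tr q^2+\frac14\tr t^2\big)Y^A$&$2N-6$&$7N-3$\\ \midrule
sum&$6N+\frac92$&$6N-9$\\ \bottomrule
\end{tabular}
\end{center}

The beta function of the potential is $\beta_V^{(2)}=v_1+\dots+v_{10}$. With $\mathcal D=\phi_p\,\partial/\partial\phi_p$,
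\begin{equation}
\begin{aligned}
v_1&=-\tfrac12V_{AB}V_{ACD}V_{BCD}\;,\qquad v_2=-\gamma^Y_{BC}V_{AB}V_{AC}\;,\\
v_3&=V_{AB}\Tr MY^AMY^B\;,\qquad v_4=\hat\gamma_{AB}\phi_AV_B\;,\\
v_5&=\Tr\big(WM^4+2Y^AMY^AM^3+M^2Y^AM^2Y^A\big)\;,\\
v_6&=\tr\big(t^2V''V''+3\,tV''tV''\big)\;,\qquad v_7=\tfrac14\mathcal D\Tr M^4-2\Tr q^2M^4\;,\\
v_8&=(k_0+\tfrac32)\mathcal DV+10P\tr t^2V''+\phi_p\phi_{p'}V_{pp'}\;,\\
v_9&=-2P\Tr\big(q^2M^2+5\,qMqM\big)\;,\qquad v_{10}=-4P^2\big(\tfrac43\Tr q^2+\tfrac76\tr t^2+15\big)\;.
\end{aligned}
\end{equation}
The tensors that enter are
\begin{equation}
\begin{array}{c|ccc}
AB&pp'&IJ&pI\\ \hline
V_{AB}&\Sigma\delta_{pp'}&2P\delta_{IJ}&2\phi_p\sigma_I\\
V_{ACD}V_{BCD}&8\Sigma\delta_{pp'}-4\phi_p\phi_{p'}&16P\delta_{IJ}+8N\sigma_I\sigma_J&8\phi_p\sigma_I\\
\Tr MY^AMY^B&2\phi_p\phi_{p'}&2N(2\sigma_I\sigma_J-\Sigma\delta_{IJ})&2\phi_p\sigma_I
\end{array}
\end{equation}
and the remaining traces are
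\begin{equation}
\begin{gathered}
\Tr q^2M^2=2P+2N\Sigma\;,\qquad\Tr qMqM=2N\Sigma\;,\\
\Tr q^2M^4=4P^2+6P\Sigma+2N\Sigma^2\;,\qquad\Tr WM^4=8NP^2+4NP\Sigma\;,\\
\Tr Y^AMY^AM^3=8P^2+16P\Sigma+6N\Sigma^2\;,\\
\Tr M^2Y^AM^2Y^A=8P^2+8(N-1)P\Sigma-2N\Sigma^2\;.
\end{gathered}
\end{equation}
Mass terms add $m_i^2$ and $m_\sigma^2$ to the diagonal of $V_{AB}$. Collecting coefficients, we obtain:
\begin{center}\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{cccccc}
\toprule
&$\beta_\lambda$&$\beta_\kappa$&$\beta_u$&$\beta_{m_i^2}$&$\beta_{m_\sigma^2}$\\ \midrule
$v_1$&$16$&$-8N-28$&$-8N$&$4m_i^2+8m_\sigma^2$&$-16N\bar m^2-8Nm_\sigma^2$\\
$v_2$&$4N$&$-8N-8$&$-2N$&$4Nm_\sigma^2$&$-8N\bar m^2$\\
$v_3$&$0$&$12N+20$&$0$&$4m_i^2$&$12Nm_\sigma^2$\\
$v_4$&$0$&$5N+1$&$0$&$(1-3N)m_i^2$&$8Nm_\sigma^2$\\
$v_5$&$8N+24$&$12N+24$&$10N$&$0$&$0$\\
$v_6$&$0$&$8$&$8N$&$0$&$32N\bar m^2$\\
$v_7$&$0$&$-8$&$-4N$&$0$&$0$\\
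$v_8$&$0$&$27N+5$&$0$&$(7N+5)m_i^2+20N\bar m^2$&$0$\\
$v_9$&$-4$&$-24N$&$0$&$0$&$0$\\
$v_{10}$&$-20N-60$&$0$&$0$&$0$&$0$\\ \bottomrule
\end{tabular}
\end{center}
The column sums are the two-loop terms in \eqref{table} and \eqref{masses}.

\section{Meson calculations at large $N_f$}\label{appB}

Here we use supergraphs \cite{Gates} with $d$-dimensional loop integrals. Every two-point graph or subgraph that we need depends on at most three momenta, which can be placed in a three-dimensional subspace. Its spinor algebra is therefore that of the $3d$ theory for any $d$, and only the integration measure is continued.

\subsection{Comparing $\cN=1$, $2$ and $4$}

The coefficients of the $1/N$ expansion can be found by taking $N$ large and even. We couple the charged superfields $\Phi$ to $r$ real superfields $S_j$ through the superpotential
\begin{equation}
\mathcal W=S_j\,\bar\Phi\tau_j\Phi+m\,\bar\Phi\mathcal T\Phi\;.
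\end{equation}
The $\tau_j$ are Pauli matrices acting on the first factor of $\mathbb C^N=\mathbb C^2\otimes\mathbb C^{N/2}$. The case $r=0$ is $\cN=1$ SQED. The case $r=1$, with $\tau_3$ only, is $\cN=2$ SQED, and $r=3$ is $\cN=4$ SQED \cite{BB}. The mass matrix $\mathcal T$ is a Pauli matrix times a traceless matrix $T$ on $\mathbb C^{N/2}$. The flavor algebra is
\begin{equation}
\tau_j\tau_j=r\;,\qquad\tau_j\tau_k\tau_j=(2-r)\tau_k\;,\qquad\tau_j\mathcal T\tau_j=x\,\mathcal T\;,
\end{equation}
which defines $x$. Let $\gamma(r,x)$ be the anomalous dimension of $\bar\Phi\mathcal T\Phi$. We want $\gamma(0,0)$.

For $\mathcal T=\tau_3\otimes T$ and $r=1$ or $3$, the parameter $m$ is a real mass. It belongs to a background $\cN=2$ vector multiplet and is not renormalized. For $\mathcal T=\tau_1\otimes T$ and $r=1$, the operator is the real part of the chiral meson. Hence
\begin{equation}\label{data}
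\gamma(1,1)=\gamma(3,-1)=0\;,\qquad\gamma(1,-1)=\Delta^{\cN=2}_{\tilde QQ}-(d-2)\;.
\end{equation}

At large $N$ the propagators of the gauge superfield and of $S_j$ are the inverse one-loop bubbles. We regulate them analytically \cite{VPH}, multiplying each by $X=(\Lambda^2/p^2)^\xi$. This changes only the quadratic action of the abelian vector multiplet, and preserves gauge invariance and SUSY. To first order in $m$ the quadratic effective action is $\bar\Phi(ZD^2+mR\,\mathcal T)\Phi$, and
\begin{equation}
\gamma=\lim_{\xi\to0}\;p\,\partial_p\log(R/Z)\;.
\end{equation}

Closed loops containing $\mathcal T$ vanish because $T$ is traceless. Closed loops with three legs vanish by the symmetry $\Phi\to\tau_2\Phi^*$, under which the gauge superfield and all the $S_j$ are odd. There is no mixing between $S_j$ and the gauge superfield, because $\tau_j$ is traceless. Through order $1/N^2$ only two classes of graphs remain:
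\begin{itemize}
\item graphs with one or two exchanges on the open $\Phi$ line;
\item graphs with one exchange, containing a two-loop bubble.
\end{itemize}
Each $S$ line raises the degree of the flavor factor in $(r,x)$ by at most one, and gauge lines do not raise it. So $\log(R/Z)$ is a quadratic polynomial in $(r,x)$, and its terms of degree two come from graphs with no gauge lines.

Now consider the linear functional
\begin{equation}
L[F]=F(0,0)-\tfrac12F(1,1)-F(1,-1)+\tfrac12F(3,-1)\;.
\end{equation}
It satisfies
\begin{equation}\label{Lvals}
L[1]=L[r]=L[x]=0\;,\qquad L[r^2]=3\;,\qquad L[rx]=L[x^2]=-1\;.
\end{equation}
By \eqref{data}, $L[\gamma]=\Delta_{\rm adj}-\Delta^{\cN=2}_{\tilde QQ}$. This difference can thus be found without evaluating any graph with a gauge line.

\subsection{Integrals}

We write $\int_k=\int d^dk/(2\pi)^d$. The bubble, and the scalar factor of the effective propagators, are
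\begin{equation}
B(p)=\int_k\frac1{k^2(k+p)^2}=\frac{b\,(p^2)^{\nu-1}}{(4\pi)^{d/2}}\;,\qquad b=\frac{\Gamma(1-\nu)\Gamma(\nu)^2}{\Gamma(2\nu)}\;,\qquad G(p)=\frac X{Np^2B(p)}\;.
\end{equation}
In this notation $\eta=1/(Nb\,\Gamma(\nu+1))$. The standard one-loop formula gives
\begin{equation}
I(p)=\int_k\frac{G(k)}{(k+p)^2}=\eta F_0X\;,\qquad J(p)=\int_k\frac{G(k)I(k+p)}{(k+p)^2}=\eta^2F_0F_\xi X^2\;,
\end{equation}
where, for $s=0$ or $\xi$,
\begin{equation}
F_s=\frac{\Gamma(\nu+1)\Gamma(1-\xi)\Gamma(\nu-s)\Gamma(\xi+s)}{\Gamma(\nu+\xi)\Gamma(1+s)\Gamma(\nu+1-\xi-s)}=\frac1{\xi+s}+\frac1\nu+O(\xi)\;.
\end{equation}
It follows that as $\xi\to0$,
\begin{equation}\label{limits}
p\,\partial_pI\to-2\eta\;,\qquad p\,\partial_p\big(J-\tfrac12I^2\big)\to-\frac{2\eta^2}\nu\;.
\end{equation}
A convergent two-exchange integral is a finite constant times $X^2$, and does not contribute to $\gamma$ at this order. The one-loop formula also gives
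\begin{equation}\label{Hint}
H\equiv\frac1B\int_k\frac{I(k)}{k^2(k+p)^2}=\eta X\Big(\frac1\xi+\frac1\nu+\Omega+O(\xi)\Big)\;,
\end{equation}
where $\Omega=\psi_0(1-\nu)+\psi_0(2\nu)-\psi_0(\nu)-\psi_0(1)$ and $\psi_0$ is the digamma function.

We need one true two-loop integral. At $p^2=1$, let
\begin{equation}
K(\alpha)=\int\frac{d^dk\,d^dl}{\pi^d}\frac1{k^2(k+p)^2\,l^2(l+p)^2\,[(k-l)^2]^\alpha}\;.
\end{equation}
We use two known results, the first from \cite{VPH} and the second from \cite{Kazakov}; see also the review \cite{KT}:
\begin{gather}
K(\nu)=\frac{3\,\Gamma(\nu)\Gamma(1-\nu)}{\Gamma(2\nu)}\,g\;,\\
\begin{split}
(\alpha+1-\nu)K(\alpha+1)={}&(2\nu-1-\alpha)K(\alpha)\\
&+\frac{2(2\alpha+2-3\nu)\Gamma(\nu)^2\Gamma(\nu-1-\alpha)\Gamma(\alpha+1-2\nu)}{\Gamma(\alpha+1)\Gamma(3\nu-1-\alpha)}\;.
\end{split}
\end{gather}
At $\alpha=\nu-1+\xi$ the left side of the second equation is $O(\xi)$. Expanding the gamma functions, we obtain
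\begin{equation}\label{kites}
\frac{K(\nu)}{Nb^2}=3\nu g\,\eta\;,\qquad\frac{K(\nu-1+\xi)}{Nb^2}=2\eta\Big(\frac1\xi+\Omega+O(\xi)\Big)\;.
\end{equation}

\subsection{Graphs without gauge lines}

Let $E_p(\theta,\theta')=D^2\delta^2(\theta-\theta')=\exp(-\theta p\theta')$. Writing $\circ$ for convolution in $\theta$, we have
\begin{equation}
E_pE_k=E_{p+k}\;,\quad E_p\circ E_p=-p^2\delta^2\;,\quad E_p(0,\theta')=1\;,\quad\int d^2\theta\,d^2\theta'E_p=-p^2\;.
\end{equation}
The $\Phi$ propagator is $(E_p-m\mathcal T\delta^2)/p^2$, the $S$ propagator is $G(p)E_p$, and each vertex gives $\tau_j\int d^2\theta$. The coefficient of $E_p$ in a two-point graph is found by setting both external $\theta$'s to zero.

A single exchange contributes $rI$ to $Z$ and $-xI$ to $R$, and hence $2(r+x)\eta$ to $\gamma$. The gauge exchange adds a constant, which is fixed by $\gamma(1,1)=0$. Thus
\begin{equation}\label{LO}
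\gamma(r,x)=2(r+x-2)\eta+O(1/N^2)\;.
\end{equation}
Inserting the one-exchange self-energy multiplies the two terms of the $\Phi$ propagator by $1-rI$ and $1-(x+2r)I$. The nested graph therefore contributes $-r^2J$ to $Z$ and $x(x+2r)J$ to $R$.

In the crossed graph the $\Phi$ lines carry momenta $q_1=p+k$, $q_2=p+k+l$ and $q_3=p+l$. There are three cases.
\begin{itemize}
\item With no mass insertion, the $\theta$ integrals give $-q_2^2$. The contribution to $Z$ is $-r(2-r)I^2$.
\item With the mass on the first line, the $\theta$ integrals give $+q_3^2\delta^2$. The contribution to $R$ is $x(2-r)J$. The third line gives the same.
\item With the mass on the middle line, the $\theta$ integrals give $+p^2\delta^2$, and the momentum integral converges.
\end{itemize}
Up to convergent terms, these graphs sum to
\begin{equation}
Z=1+rI-r^2J-r(2-r)I^2\;,\qquad R=1-xI+x(x+4)J\;.
\end{equation}
The part of $\log(R/Z)$ of degree two is $(r^2+x^2)(J-\frac12I^2)$. By \eqref{limits}, it contributes $-2(r^2+x^2)\eta^2/\nu$ to $\gamma$.

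It remains to include the two-loop $S$ bubble, which multiplies $B$ by $1+\rho(r)$. Gauge exchange inside the bubble does not depend on $r$. The two self-energy insertions give $-2rH$. In the crossed $S$ exchange, the $\theta$ integrals give minus the squared momentum of the $S$ line, so this graph equals $-(2-r)XK(\nu-1+\xi)/(Nb^2)$. Hence $\rho$ is linear in $r$, and \eqref{Hint} and \eqref{kites} give
\begin{equation}\label{slope}
\frac{d\rho}{dr}=-\frac{2\eta}\nu\;.
\end{equation}
The bubble contributes $-2(r+x)\eta\,\rho(r)$ to $\gamma$, and the part of degree two is $4r(r+x)\eta^2/\nu$.

Altogether, the terms of degree two in $\gamma$ are $(2r^2+4rx-2x^2)\eta^2/\nu$. Applying \eqref{Lvals},
\begin{equation}
L[\gamma]=(6-4+2)\frac{\eta^2}\nu=\frac{8\eta^2}{d-2}\;,
\end{equation}
which is \eqref{relation}.

\subsection{The $\cN=2$ exponent}

To find $\gamma(1,-1)$ we use superspace with four supercharges, with matter action $\bar Qe^VQ+\bar{\tilde Q}e^{-V}\tilde Q$. The chiral propagator is $\mathcal E_p/p^2$, where
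\begin{equation}
\mathcal E_p=\bar D^2D^2\delta^4(\theta-\theta')=\exp\big(\theta p\bar\theta+\theta'p\bar\theta'-2\theta p\bar\theta'\big)\;.
\end{equation}
It obeys $\mathcal E_p(\theta,\theta)=1$, $\mathcal E_p\mathcal E_k=\mathcal E_{p+k}$ and $\mathcal E_p\circ\mathcal E_p=-p^2\mathcal E_p$. The last identity implies $\int d^4\theta\,e^{\theta p\bar\theta}=-p^2/4$.

The superpotential is not renormalized, so $\gamma(1,-1)=-\lim p\,\partial_p\log Z_Q$. In Feynman gauge the $V$ propagator is $-2G(p)\delta^4(\theta-\theta')$. One exchange gives $Z_Q=1-2I$, which agrees with \eqref{LO} and confirms this normalization. The two-exchange contributions to $Z_Q$ are as follows.
\begin{itemize}
\item The nested graph gives $-4J$.
\item The two graphs with a $V^2$ vertex at one end give $4J$ each, and the graph with a $V^2$ vertex in the middle gives $4I^2$. In these graphs the $V$ lines set all the $\theta$'s equal.
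\item The graph with two $V^2$ vertices contains $(\delta^4)^2$ and vanishes. Tadpoles also vanish.
\item In the crossed graph the $\theta$ integral gives $-\frac14(q_1+q_2+q_3)^2$, plus terms with derivatives on the external fields. This equals $-q_2^2$ up to terms at most linear in the loop momenta, whose integrals converge. The graph gives $-4I^2$.
\end{itemize}
The sum is $4J$. The second-order term of $\log Z_Q$ is therefore $4(J-\frac12I^2)$. For $r=1$ the field $S$ belongs to $V$, so the $V$ bubble is also corrected by $1+\rho(1)$. Using \eqref{limits},
\begin{equation}\label{gtwo}
\gamma(1,-1)=-4\eta\big(1-\rho(1)\big)+\frac{8\eta^2}\nu\;.
\end{equation}

Because of \eqref{slope}, it is enough to compute $\rho$ at $r=3$. There $S_1+iS_2$ is a chiral field coupled to $\tilde QQ$. The vector and chiral exchanges in the self-energy of $Q$ are both proportional to $I$, and they cancel because $\gamma(3,-1)=0$. Chirality forbids a crossed chiral exchange. The only graph left is $V$ exchange between $Q$ and $\tilde Q$. It carries a factor $+2G$, since the charges are opposite. On each side of the $V$ line the two matter propagators multiply to $\mathcal E_p$, and the convolution gives $-p^2\mathcal E_p$. By \eqref{kites} and \eqref{slope},
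\begin{equation}
\rho(3)=-\frac{2K(\nu)}{Nb^2}=-6\nu g\,\eta\;,\qquad\rho(r)=\frac{2(3-r)}\nu\,\eta-6\nu g\,\eta\;.
\end{equation}
Substituting $\rho(1)$ into \eqref{gtwo} gives \eqref{Ntwo}.

This calculation allows one more check. The correction to the gauge bubble is linear in $r$, and by SUSY it equals $\rho(r)$ at $r=1$ and $r=3$. In $\cN=1$ SQED it must then equal $\rho(0)$. In $d=3$ this is $2(12-\pi^2)/(\pi^2N)$, the value found in components in \cite{JMT}.

\end{document}
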